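\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\fM}{\mathfrak M}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
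\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\DeclareMathOperator{\Spec}{Spec}

\title[Plurigenera in all cohomological degrees]{Invariance of plurigenera in all cohomological degrees over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact K\"ahler manifold $X$, let $P_{m,q}(X)$ be the dimension of $H^q(X,\omega_X^m\otimes\cJ(\|(m-1)K_X\|))$. Assuming good divisorial Zariski decompositions, Li and Rao proved that the plurigenera $P_{m,0}$ are constant in smooth families of compact K\"ahler manifolds over a disk. Under the same assumption, we prove that all the $P_{m,q}$ are constant, and that the corresponding pluricanonical cohomology classes extend over an arbitrary base, reduced or not. The main new ingredient is unconditional: if $K_X$ is pseudo-effective, every infinitesimal deformation of $X$ induces a deformation of each model in a minimal model program with scaling. We prove this by taking a trace over a moduli space of holomorphic disks with rational tails.
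\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two series of bimeromorphic invariants of an $n$-dimensional compact K\"ahler manifold $X$ come from its canonical bundle: the Hodge numbers $h^q(X,\omega_X)$ and the plurigenera $P_m(X)=h^0(X,\omega_X^m)$. The former are deformation invariant by Hodge theory. Siu proved the invariance of the latter in projective families and conjectured it for K\"ahler fibers \cite{Siu98,Siu02}. The obvious common generalization $h^q(X,\omega_X^m)$ is not deformation invariant, as Hao--Li showed \cite{HaoLi}.

We consider a different generalization. For $m\ge2$, let $\cJ_m=\cJ(\|(m-1)K_X\|)$ be the asymptotic multiplier ideal, taken to be zero if $\kappa(X)=-\infty$. Put $\cJ_1=\cO_X$. The \emph{higher plurigenera} of $X$ are
\[
P_{m,q}(X)=\dim H^q(X,\omega_X^m\otimes\cJ_m),\qquad m\ge1,\quad q\ge0 .
\]
Thus $P_{m,0}=P_m$ and $P_{1,q}=h^{n,q}$. A \emph{smooth family} is a proper smooth morphism $\pi\colon\cX\to S$ of complex spaces with connected fibers $X_t$. We allow $S$ to be non-reduced.

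\subsection{Main results}

We use the hypothesis of Li--Rao \cite[Assumption~1.2]{LR26}.

\begin{assumption}\label{gzd}
Let $X$ be a compact K\"ahler manifold and $B$ an snc $\Q$-divisor with coefficients in $[0,1]$. Whenever $K_X+B$ is pseudo-effective, its pullback to some smooth K\"ahler modification is $\Q$-linearly equivalent to the sum of a semiample $\Q$-line bundle and its own divisorial negative part.
\end{assumption}

A proof from logarithmic Iitaka subadditivity is announced in \cite{OAI}. The main theorem of \cite{LR26} is the case $q=0$ of our first result.

\begin{theorem}\label{thm:A}
Under Assumption~\ref{gzd}, let $\pi\colon\cX\to S$ be a smooth family of compact K\"ahler manifolds with $S$ connected. Then $P_{m,q}(X_t)$ is independent of $t$ for all $m\ge1$ and $q\ge0$.
\end{theorem}

\begin{corollary}\label{cor:iitaka}
If in addition $\kappa(X_t)\ge0$, then the Hodge numbers $h^{0,q}$ of a smooth model of the general fiber of the Iitaka fibration of $X_t$ are independent of $t$.
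\end{corollary}

The multiplier ideal cannot be omitted, even for threefolds of general type (Example~\ref{ex}). Constancy of dimensions says nothing about the nilpotent directions of the base, such as obstructed directions in a Kuranishi space. Our second result covers these as well.

\begin{theorem}\label{thm:B}
Under Assumption~\ref{gzd}, let $\pi\colon\cX\to S$ be a smooth family over an arbitrary complex space, with a K\"ahler fiber $X_0$. For all $m\ge1$ and $q\ge0$, every class in the image of
\[
H^q(X_0,\omega_{X_0}^m\otimes\cJ_m)\longrightarrow H^q(X_0,\omega_{X_0}^m)
\]
extends to a section of $R^q\pi_*\omega_{\cX/S}^m$ near $0$.

In particular, near $0$ the sheaf $\pi_*\omega^m_{\cX/S}$ is locally free and commutes with every base change. If $K_{X_0}$ is nef, the same holds for all $R^q\pi_*\omega^m_{\cX/S}$.
\end{theorem}

The assumption serves only to make the minimal model program (MMP) of a fiber end with a good minimal model. Both theorems are therefore unconditional for projective fibers that have good minimal models, for instance those of general type. The key step needs no assumption.

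\begin{theorem}\label{thm:C}
Let $X$ be a compact K\"ahler manifold with $K_X$ pseudo-effective, and let $X\dashrightarrow Y$ consist of finitely many steps of a $K_X$-MMP with scaling of a K\"ahler class. Every deformation of $X$ over a local Artin $\C$-algebra induces a flat deformation of $Y$, which agrees with it away from a subset of $Y$ of codimension at least two.
\end{theorem}

We do not remove Assumption~\ref{gzd}, and we do not treat boundaries. Nor do we settle Koll\'ar's expectation \cite{Kol21} that a Moishezon central fiber of general type should suffice. Our proof needs a K\"ahler class to bound the areas of curves.

\subsection{Strategy of the proofs}

Let $M$ be a good minimal model of $X$. Relative vanishing gives $P_{m,q}(X)=h^q(M,\omega_M^{[m]})$. The cyclic cover method of Levine \cite{Lev83} and Koll\'ar--Mori \cite[12.5.5]{KM92} shows that these groups deform flatly with $M$; we prove this over every Artin ring. Over a disk, the MMP of a fiber extends to the family \cite{Kol21,HX26}, and Theorem~\ref{thm:A} follows along the lines of \cite{LR26}.

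That extension uses the birational geometry of a reduced total space, which is not available for Theorem~\ref{thm:B}. We replace it by Theorem~\ref{thm:C}. A deformation of $X$ restricts to a deformation of an open subset of $Y$. The only difficulty is to extend it across a smooth locus $V\subset Y$ of codimension two.

We move a small disk in $Y$ until it crosses $V$. Disks that miss $V$ have normalized lifts to the deformation, and we must show that their boundary values have no pole at the crossing. In $X$, the disk acquires rational tails at that moment. The negativity of the MMP forces such tails to have negative total $K_X$-degree. A dimension count then makes the moduli space of disks with tails proper over a general line of parameters. Since $X$ is smooth, this moduli space has a virtual structure sheaf with perfect direct image. The boundary values are traces of endomorphisms of this complex, so they are holomorphic.

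The use of disks for Hartogs-type extension follows Ivashkovich \cite{Iva92}. Virtual structure sheaves go back to Kontsevich \cite{Kon95} and Lee \cite{Lee04}. Our construction of them in the analytic category is a holomorphic version of Pardon's implicit atlases \cite{Par16}.

\subsection{Recent progress on invariance of plurigenera}

Li--P\u aun--Wang--Zhou \cite{LPWZ26} proved Siu's conjecture unconditionally when the total space is K\"ahler, and Liu--Wan \cite{LW26} added a boundary. For K\"ahler fibers, Hu--Liu \cite{HL26a} obtained the logarithmic version of \cite{LR26}, using \cite{HW26,OAI}. These results concern $H^0$ over a smooth base. Extension in all degrees is proved in \cite{Mat26} for one-parameter degenerations with relatively nef canonical bundle. Cao--P\u aun \cite{CP20} lift jets of pluricanonical forms under an $L^2$ hypothesis on the obstruction. Koll\'ar's extension of MMP steps \cite[Theorem~2]{Kol21} allows canonical singularities but requires a reduced base.

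\subsection*{Organization}
Section~\ref{sec:prelim} contains the background. Theorem~\ref{thm:C} is proved in Section~\ref{sec:models}, and the remaining results in Section~\ref{sec:inv}.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{KM98} for singularities and \cite{HX26} for the K\"ahler MMP. Relative Kawamata--Viehweg vanishing is used for projective morphisms of complex spaces \cite[Theorem~5.2]{Fuj22}.

\subsection{Higher plurigenera}

Suppose that $\kappa(X)\ge0$. For sufficiently divisible $r$, let $\mu\colon W\to X$ be a log resolution of $|rK_X|$, with fixed part $rF$. Then
\[
\cJ_m=\mu_*\cO_W(K_{W/X}-\lfloor(m-1)F\rfloor);
\]
see \cite[\S11.1]{Laz04}. Every section of $\omega_X^m$ lies in $\omega_X^m\otimes\cJ_m$.

\begin{lemma}\label{lem:nadel}
Let $X$ be a compact complex manifold bimeromorphic to a compact variety $M$ with canonical singularities and $K_M$ semiample. Let $\mu\colon W\to X$ and $\nu\colon W\to M$ be projective resolutions such that $G=K_W-\nu^*K_M$ has snc support. Put
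\[
L_m=\cO_W(mK_W-\lfloor(m-1)G\rfloor).
\]
Then $\mu_*L_m=\omega_X^m\otimes\cJ_m$ and $\nu_*L_m=\omega_M^{[m]}$. The higher direct images of $L_m$ vanish under every projective bimeromorphic morphism. In particular, $P_{m,q}(X)=h^q(M,\omega_M^{[m]})$.
\end{lemma}

\begin{proof}
The divisor $G$ is effective and $\nu$-exceptional, and $rG$ is the fixed part of $|rK_W|$. So $F=G-K_{W/X}$, which gives the first equality. The second holds because $L_m-m\nu^*K_M$ is effective and $\nu$-exceptional. Finally,
\[
L_m\sim_\Q K_W+\{(m-1)G\}+(m-1)\nu^*K_M,
\]
and relative vanishing applies.
\end{proof}

\subsection{The K\"ahler minimal model program}

\begin{definition}
Let $X$ be a compact K\"ahler manifold, and let $X\dashrightarrow Y$ be a bimeromorphic contraction onto a compact K\"ahler variety with terminal singularities. We call $Y$ an \emph{adjoint model} of $X$ if there are K\"ahler forms $\omega$ on $X$ and $\eta$ on $Y$ such that, on a common resolution $\mu\colon W\to X$, $\nu\colon W\to Y$,
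\begin{equation}\label{eq:adjoint}
\mu^*(K_X+\omega)=\nu^*\eta+F\quad\text{in }H^2(W,\R),
\end{equation}
where $F$ is an effective $\nu$-exceptional $\R$-divisor.
\end{definition}

Let $Y^\circ\subset Y$ be the complement of the image of the exceptional loci of $\mu$ and $\nu$. Then $Y\setminus Y^\circ$ has codimension at least two. We regard $Y^\circ$ also as an open subset of $X$ and of $W$.

\begin{lemma}\label{lem:adjoint}
Suppose that $K_X$ is pseudo-effective. Every model $Y$ in a $K_X$-MMP with scaling of a K\"ahler class $\omega_0$ is an adjoint model of $X$.
\end{lemma}

\begin{proof}
The model $Y$ is terminal and K\"ahler. By \cite[Proposition~2.15]{LR26}, for some $t>0$ we have $\mu^*(K_X+t\omega_0)=\nu^*\eta_0+F_0$, with $\eta_0$ nef and $F_0\ge0$ exceptional over $Y$. Let $\alpha$ be a K\"ahler class on $Y$. Since $X$ is smooth, $\mu^*\alpha'=\nu^*\alpha+F_1$, where $\alpha'=\mu_*\nu^*\alpha$ and $F_1$ is a $\mu$-exceptional $\R$-divisor. The divisor $F_1$ is also $\nu$-exceptional, and it is effective by the negativity lemma. Take $\omega=t\omega_0+\varepsilon\alpha'$ and $\eta=\eta_0+\varepsilon\alpha$ with $\varepsilon>0$ small.
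\end{proof}

The following result is our only use of Assumption~\ref{gzd}.

\begin{theorem}[{\cite[Theorem~1.3]{HL26b}, \cite[Theorem~2.9]{LR26}; see also \cite{HW26}}]\label{thm:mmp}
Under Assumption~\ref{gzd}, let $X$ be a compact K\"ahler manifold with $K_X$ pseudo-effective. A $K_X$-MMP with scaling of a K\"ahler class terminates with a model $M$ such that $K_M$ is semiample.
\end{theorem}

If $X$ is projective and has a good minimal model, this holds unconditionally for scaling by an ample divisor \cite[Proposition~2.5]{Lai11}.

\subsection{Infinitesimal deformations}

Throughout, $A$ is a local Artin $\C$-algebra with residue field $\C$, and $A\to A'$ is a surjection with one-dimensional kernel $\C\epsilon$.

Let $Y$ be terminal, and let $j\colon Y^1\hookrightarrow Y$ be a smooth open subset whose complement is analytic of codimension at least three. Given a deformation $Y_A^1$ of $Y^1$, put
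\[
\omega_{Y_A}^{[m]}=j_*\omega^m_{Y^1_A/A}\quad(m\in\Z),\qquad \cO_{Y_A}=\omega_{Y_A}^{[0]} .
\]

\begin{lemma}\label{lem:depth}
The ringed space $Y_A=(Y,\cO_{Y_A})$ is the unique flat deformation of $Y$ extending $Y^1_A$. The sheaves $\omega_{Y_A}^{[m]}$ are coherent and $A$-flat, and the sequences
\begin{equation}\label{eq:small}
0\longrightarrow\omega_Y^{[m]}\xrightarrow{\ \epsilon\ }\omega_{Y_A}^{[m]}\longrightarrow\omega_{Y_{A'}}^{[m]}\longrightarrow0
\end{equation}
are exact.
\end{lemma}

\begin{proof}
Each $\omega_Y^{[m]}$ is Cohen--Macaulay \cite[5.25]{KM98}. Hence $R^1j_*\omega_{Y^1}^m=0$ by Scheja's theorem \cite{Sch64}. This gives \eqref{eq:small}, and flatness follows by induction on the length of $A$.

The coordinates of a local embedding $Y\subset\C^N$ lift to $\cO_{Y_A}$. They define a surjection $\cO_{\C^N}\otimes A\to\cO_{Y_A}$, and \eqref{eq:small} shows that all our sheaves are coherent over its source. The structure sheaf of any flat deformation of $Y$ is the direct image of its restriction to $Y^1$, which gives uniqueness.
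\end{proof}

\begin{lemma}\label{lem:derham}
Let $U_A$ be a deformation of an $n$-dimensional complex manifold $U$. The composite of the obstruction map $H^q(U_{A'},\omega_{U_{A'}/A'})\to H^{q+1}(U,\omega_U)$ with $H^{q+1}(U,\omega_U)\to H^{n+q+1}(U,\C)$ is zero.
\end{lemma}

\begin{proof}
The composite factors through a connecting map of
\[
0\to\Omega_U^\bullet\to\Omega^\bullet_{U_A/A}\to\Omega^\bullet_{U_{A'}/A'}\to0.
\]
By the Poincar\'e lemma, this sequence resolves the split sequence of constant sheaves $0\to\C\to A\to A'\to0$.
\end{proof}

\section{Deformation of the MMP with scaling}\label{sec:models}

By Lemma~\ref{lem:adjoint}, Theorem~\ref{thm:C} is a case of the following statement.

\begin{theorem}\label{thm:models}
Let $X$ be a compact K\"ahler manifold with $K_X$ pseudo-effective, let $Y$ be an adjoint model of $X$, and let $X_A$ be a deformation of $X$. Then $X_A|_{Y^\circ}$ extends to a flat deformation $Y_A$ of $Y$.
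\end{theorem}

\subsection{A trace on spaces of stable maps}

\begin{proposition}\label{prop:trace}
Let $\cT\to B$ be a smooth morphism of complex spaces, and let $\cS\subset\cT$ be a closed hypersurface smooth over $B$. Let $\fM$ be an open substack of the stack of unpointed genus zero stable maps to the fibers, such that $\rho\colon\fM\to B$ is proper. Assume that for every $f\colon C\to\cT$ in $\fM$,
\[
\chi(C,f^*T_{\cT/B})=3,
\]
and that $f^{-1}(\cS)$ is one reduced point. This point defines $\mathrm{ev}\colon\fM\to\cS$.

Let $B'\subset B$ be an open set over which each fiber of $\rho$ is a single smooth embedded curve whose normal bundle has no cohomology, so that $\fM|_{B'}=B'$. Then, for each $h\in\cO(\cS)$, the function $h\circ\mathrm{ev}$ on $B'$ is the restriction of a holomorphic function on $B$.
\end{proposition}

\begin{proof}
Write $T=T_{\cT/B}$, and let $l$ be its rank.

\emph{Step 1. Local charts.} A \emph{label} $\alpha$ consists of the following data:
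\begin{itemize}
\item integers $N\ge0$ and $k\ge3$, and an open set $O\subset\overline M_{0,k}$;
\item fiber coordinates $\zeta_1,\dots,\zeta_k$ on the universal curve over $O$, centered at the marked points;
\item charts $w_i=(w_i^1,\dots,w_i^l)\colon V_i\to\C^l$ of $\cT$ relative to $B$, with $V_i\cap\cS=\emptyset$.
\end{itemize}
A \emph{marking of type $\alpha$} of $f$ is a tuple $(p_1,\dots,p_k)$ such that $(C,p_1,\dots,p_k)\in O$, $f(p_i)\in V_i$, the function $w_i^1\circ f$ has a simple zero at $p_i$, and
\begin{equation}\label{eq:marking}
H^1\bigl(C,f^*T(N\textstyle\sum p_i)\bigr)=0 .
\end{equation}
Every $f$ has a marking that avoids a given finite set: take three general points on each non-contracted component, and take $N$ large.

For a tuple of labels $I=(\alpha_0,\dots,\alpha_s)$, let $U_I$ be the space of maps in $\fM$ with pairwise disjoint markings of these types. The map $j_I\colon U_I\to\fM$ is \'etale. Let $k_I$ be the total number of marked points. Let $E_I$ be the vector space of tuples $\xi=(\xi_p)$, indexed by the marked points, where $\xi_p$ is a $\C^l$-valued polynomial in $\zeta_p^{-1}$ of degree at most the corresponding $N$.

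We define a thickening $\widetilde U_I$, as a germ along $U_I=\{\xi=0\}$. It parametrizes a marked curve $C$, a small $\xi\in E_I$, and a map $f$ to a fiber of $\cT$, defined outside small disks about the marked points. We require that each $w_p\circ f-\xi_p$ extend holomorphically over its disk, with first component vanishing at $p$.

Such maps are sections of a smooth family over $C$, obtained by regluing along annuli by the translations $\xi_p$. Hence they are represented by a locally closed subspace of a relative Douady space \cite{Pou69}. The germ along $\xi=0$ does not depend on the radii of the disks.

Let $\mathcal G\subset f^*T$ be the sheaf of sections whose first component vanishes at each marked point. The obstructions to deforming $f$ along with the marked curve and the point of $B$ lie in $H^1(C,\mathcal G)$. Varying $\xi$ changes them by the \v Cech map $E_I\to H^1(C,\mathcal G)$, which is surjective by \eqref{eq:marking}. Therefore $\widetilde U_I$ is smooth over $B$, of relative dimension
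\[
(k_I-3)+\dim E_I+\chi(\mathcal G)=\dim E_I .
\]

\emph{Step 2. Gluing.} Let $\cK_I$ be the Koszul complex of $\xi$ on $\widetilde U_I$, viewed as a complex of sheaves on $U_I$. It is bounded and its terms are flat over $\cO_B$. Its cohomology sheaves are coherent $\cO_{U_I}$-modules.

Suppose that $J$ is obtained from $I$ by deleting one label. The locus in $\widetilde U_I$ where the corresponding $\xi_p$ vanish is locally isomorphic to $\widetilde U_J$, because the deleted points are recovered as simple zeros. By the dimension formula, these equations form a regular sequence. Restriction thus gives a quasi-isomorphism $\cK_I\to\cK_J|_{U_I}$. These maps satisfy the identities of face maps. On the \'etale site of $\fM$ we may therefore form
\[
\cK=\operatorname{Tot}^{\oplus}\Bigl(\cdots\to\bigoplus_{|I|=2}j_{I!}\cK_I\to\bigoplus_{|I|=1}j_{I!}\cK_I\Bigr),
\]
a complex of $\rho^{-1}\cO_B$-modules.

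For a fixed $f$, the tuples of disjoint markings form a semi-simplicial set. It is contractible, since any finite subcomplex is coned off by one more marking. The cohomology of the stalks of the $\cK_I$ forms local systems on it. The spectral sequence of the double complex now shows that $\cK_\alpha\to\cK|_{U_\alpha}$ is a quasi-isomorphism for each label $\alpha$. So $\cK$ locally has finite Tor-dimension over $B$, and its cohomology sheaves are coherent on $\fM$.

\emph{Step 3. The trace.} By Grauert's theorem, applied on the coarse space, $R\rho_*\cK$ has locally bounded coherent cohomology. By the projection formula, its derived fiber at $b$ is $R\Gamma(\rho^{-1}(b),\cK\otimes^L_{\cO_{B,b}}\C)$, which is bounded. Hence $R\rho_*\cK$ is perfect.

The function $h\circ\mathrm{ev}$ is defined on every $\widetilde U_I$, compatibly with the face maps. It therefore acts on $\cK$ and on $R\rho_*\cK$. The trace of this endomorphism is a holomorphic function on $B$. Over $B'$ the Koszul complexes resolve $\cO_\fM=\cO_{B'}$, so there the trace equals $h\circ\mathrm{ev}$.
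\end{proof}

\subsection{Disks with rational tails}\label{subsec:disks}

We keep the hypotheses of Theorem~\ref{thm:models} and the notation of \eqref{eq:adjoint}. Let $o$ be a smooth point of $Y$ near which $V=Y\setminus Y^\circ$ is smooth of codimension two. Choose coordinates $u=(u_1,\dots,u_n)$ centered at $o$, defined near the closure of the unit ball $\BB$, with $V=\{u_1=u_2=0\}$.

The set $\BB^*=\BB\setminus V$ is an open subset of $X$ with the homotopy type of $S^3$. So a disk $g$ in $X$ or $W$ with boundary in $\BB^*$ can be closed up by a smooth disk in $\BB^*$. This gives a well-defined homology class $[g]$. Write $\omega=d\lambda$ on $\BB^*$, and $\eta=d\lambda'$ on $\BB$ with $\lambda'$ bounded. By Lelong's inequality there is $c_0>0$ with the following property: a holomorphic disk in $Y$ that has boundary in $\{|u|<1/4\}$ and leaves $\BB$ has $\eta$-area at least $c_0$.

The rational curves of $\omega$-area at most $k$ sweep out a closed analytic set $\Lambda_k$. We have $\Lambda_k\ne X$ because $K_X$ is pseudo-effective. After a linear change of coordinates preserving $V$, the punctured $u_1$-axis lies in no $\Lambda_k$, and so meets their union in a countable set. Put
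\[
a_0(c)=(\varepsilon c,0,\dots,0).
\]
Here $0<\varepsilon<1/16$ is chosen so that the circle $a_0(\{|c|=1\})$ meets no rational curve, and so that $|\oint\lambda'|<c_0$ on all loops of length at most $8\pi\varepsilon$. The compact set
\[
Q=\{u: |u-a_0(c)|\le\varepsilon/2\text{ for some $c$ with }1\le|c|\le3\}
\]
lies in the Stein domain $G=\BB\cap\{u_1\ne0\}$. Let $k_0$ bound $|\oint\lambda|$ on loops in $Q$ of length at most $8\pi\varepsilon$. Choose $0<\delta\le\varepsilon/4$ such that
\begin{equation}\label{eq:avoid}
\text{the closed $2\delta$-neighborhood of $a_0(\{|c|=1\})$ is disjoint from $\Lambda_{k_0}$.}
\end{equation}

Let $a\colon\C\to\C^n$ be a polynomial map with $|a-a_0|<\delta$ on $\{|c|\le3\}$. We define a submersion $\cT_a\to\PP^1$ from the two pieces
\begin{align*}
&\{(c,x): |c|<3,\ x\in X;\ \text{if }|c|\ge2,\text{ then }x\in G\text{ and }|u(x)-a(c)|<\delta\},\\
&\{(c,b): 2<|c|\le\infty,\ b\in\cO_{\PP^1}(-\infty)^{\oplus n}|_c,\ |b|<\delta\},
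\end{align*}
glued over $2<|c|<3$ by $b=u(x)-a(c)$. Sections of $\cO(-\infty)^{\oplus n}$ are viewed as $\C^n$-valued functions vanishing at $\infty$, so $|b|<\delta$ imposes no condition at $\infty$.

A section of $\cT_a$ is a pair $(g,b)$, where $g\colon\{|c|<3\}\to X$, $b(\infty)=0$, and $u\circ g=a+b$ on the annulus. A genus zero stable map of degree one over $\PP^1$ consists of a section together with trees of rational curves in the fibers. We call these trees \emph{tails}, and write $\beta\in H_2(X,\Z)$ for their total class.

Such a map is \emph{admissible} if the following conditions hold:
\begin{enumerate}
\item[(i)] over $1\le|c|<3$ there are no tails, $g(c)\in G$, and $|u(g(c))-a(c)|<\delta$;
\item[(ii)] $[g]+\beta=0$, where $[g]$ is the class of the disk $g|_{\{|c|\le2\}}$.
\end{enumerate}
In this case $b$ extends holomorphically to a neighborhood of $\{|c|\ge1\}$. Put
\[
\|b\|=\max_{|c|=1}|b(c)|,\qquad d=K_X\cdot[g]=-K_X\cdot\beta .
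\]
By the Cauchy estimates, the loop $g|_{\{|c|=2\}}$ has length at most $8\pi\varepsilon$. Condition (ii) then gives
\begin{equation}\label{eq:area}
\int_{|c|\le2}g^*\omega+\omega\cdot\beta=\oint_{|c|=2} g^*\lambda\le k_0 .
\end{equation}

\begin{lemma}\label{lem:dichotomy}
For an admissible map, either $d\ge1$, or there are no tails, $b=0$, and $g$ induces the disk $a$ in $\BB\subset Y$.
\end{lemma}

\begin{proof}
Let $\tilde g$ be the lift of $g$ to $W$. Evaluating \eqref{eq:adjoint} on $[\tilde g]$ and using (ii), we obtain
\[
d=\omega\cdot\beta+F\cdot[\tilde g]+\Bigl(\int_{|c|\le2}(\nu\tilde g)^*\eta-\oint_{|c|=2} g^*\lambda'\Bigr).
\]
The first term is positive if there is a tail, and zero otherwise. The second is non-negative, because $F$ is effective and misses $\BB^*$. The third is zero if the disk $\nu\tilde g$ stays in $\BB$, and is positive otherwise by the choice of $c_0$ and $\varepsilon$.

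So if $d\le0$, there are no tails and $u\circ\nu\tilde g$ is holomorphic on the whole disk. Then $b$ extends holomorphically to $\PP^1$, and hence vanishes.
\end{proof}

Let $\mathbf e=(0,1,0,\dots,0)$. For an integer $N\ge1$, let $\cP$ be the space of polynomial maps $\C\to\C^n$ of degree at most $N$, normed by the supremum on $\{|c|\le3\}$. Put $B_0=\{y\in\C:|y|<\delta/2\}$.

\begin{lemma}\label{lem:sard}
For $N$ large, almost every $a\in\cP$ with $|a-a_0|<\delta/4$ has the following property. There are only countably many pairs $(y,(g,b))$ such that $y\in B_0$ and $(g,b)$ is the section of an admissible map to $\cT_{a+y\mathbf e}$ with $d\ge1$.
\end{lemma}

\begin{proof}
The normal bundle $\cN$ of such a section is obtained by gluing $g^*T_X$ to $\cO(-\infty)^{\oplus n}$ through the frame $\partial/\partial u_i$. This frame is defined on all of $\BB^*$. Hence $\deg\cN=-d-n$ and $\chi(\cN)=-d$.

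Fix a hermitian metric on $T_X$ that is Euclidean near $Q$. It induces a metric on $\cN(\infty)$ that is flat on $\{|c|\ge1\}$ and has curvature at least $-Cg^*\omega$ elsewhere, for a fixed constant $C$. By \eqref{eq:area}, the degrees of the quotient line bundles of $\cN$ have a lower bound independent of $a$ and $g$. We can therefore fix $N$ such that
\[
H^1\bigl(\PP^1,\cN((N+1)\infty)\bigr)=0
\]
for all these sections.

This vanishing says that the elements of $\cP$, viewed as \v Cech cocycles on the annulus, span $H^1(\PP^1,\cN)$. These cocycles are exactly the changes in the gluing obtained by varying $a$. Thus, near the sections in question, the space of pairs consisting of $a$ and a section of $\cT_a$ is a second countable complex manifold of dimension $\dim\cP-d\le\dim\cP-1$. Apply Sard's theorem to its projection to $\cP/\C\mathbf e$.
\end{proof}

Fix such an $a$. Choose $r\in(0,\delta)$ different from the countably many numbers $\|b\|$ arising in Lemma~\ref{lem:sard}. By Lemma~\ref{lem:dichotomy}, no admissible map over $B_0$ has $\|b\|=r$. Let $\fM_0$ be the stack of admissible maps to the manifolds $\cT_{a+y\mathbf e}$, $y\in B_0$, with $\|b\|<r$. It is open in the stack of stable maps.

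\begin{lemma}\label{lem:proper}
The map $\fM_0\to B_0$ is proper.
\end{lemma}

\begin{proof}
Take a sequence in $\fM_0$ whose parameters converge in $B_0$. The Schwarz lemma gives $|b(c)|\le r/|c|$ for $|c|\ge1$. So the images lie in a fixed compact subset of the total space. Their areas are bounded by \eqref{eq:area} and the Cauchy estimates. By Gromov compactness \cite{Gro85,Kon95}, a subsequence converges to a stable map.

The limit satisfies (ii) and has no tails over $|c|>1$. Its section satisfies $|b|\le r$ there, and hence also on $|c|=1$. Its tails have area at most $k_0$, so by \eqref{eq:avoid} none is attached over $|c|=1$. The limit is therefore admissible with $\|b\|\le r$, and equality has been excluded.
\end{proof}

\subsection{Extension across codimension two}

\begin{proposition}\label{prop:codim2}
There is a polydisk $P$ centered at $o$ such that $X_A|_{P\setminus V}$ is a trivial deformation.
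\end{proposition}

\begin{proof}
\emph{Step 1. Lifting the disks that miss $V$.} Since $G$ is Stein, $u$ lifts to a tuple of functions $\tilde u$ on $X_A|_G$, which trivializes this deformation. Replacing $X$ and $u$ by $X_A$ and $\tilde u$ gives a deformation $\cT_{a,A}$ of $\cT_a$, holomorphic in $a$.

If the disk $a(\{|c|\le3\})$ misses $V$, then $(a,0)$ is an admissible section of $\cT_a$, with normal bundle $\cO(-1)^{\oplus n}$. It extends uniquely to a section $(g_A,b_A)$ of $\cT_{a,A}$. This section is holomorphic in $a$, the function $b_A$ has nilpotent values, and
\begin{equation}\label{eq:RH}
\tilde u(g_A(c,a))=a(c)+b_A(c,a),\qquad 2<|c|<3 .
\end{equation}

\emph{Step 2. The function $b_A$ has no pole.} Let $|a-a_0|<\delta/4$. By Rouch\'e's theorem, the disk $a+y\mathbf e$ meets $V$ for exactly one $y$, and this $y$ satisfies $|y|<\delta/4$.

Suppose first that $a$ satisfies Lemma~\ref{lem:sard}. We apply Proposition~\ref{prop:trace} to the family $\cT_{a+y\mathbf e,A}$ over $B=B_0\times\Spec A$. Take for $\fM$ the open substack with the same points as $\fM_0$. It is proper by Lemma~\ref{lem:proper}. Take for $\cS$ the fiber over a point $c$ with $2<|c|<3$, and for $h$ a component of the coordinate $b$.

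The tangent bundle relative to $\PP^1$ has degree $-d-n$ on the section and $d$ on the tails, so its Euler characteristic is zero. Hence $\chi(f^*T_{\cT/B})=\chi(T_{\PP^1})=3$. By Lemmas~\ref{lem:dichotomy} and~\ref{lem:sard}, for all but countably many $y$ the fiber of $\fM$ is the single section $(a+y\mathbf e,0)$. By properness, these $y$ form an open set.

It follows that $y\mapsto b_A(c,a+y\mathbf e)$ extends holomorphically to $B_0$. Equivalently,
\[
\oint_{|y|=\delta/4}y^j\,b_A(c,a+y\mathbf e)\,dy=0\qquad(j\ge0).
\]
By continuity, these identities hold for every $a\in\cP$ with $|a-a_0|<\delta/4$. Now restrict to the disks $(\varepsilon c,y,z)$, with $y\in\C$ and $z\in\C^{n-2}$ small. We conclude that $b_A(c,y,z)$ is holomorphic across $y=0$.

\emph{Step 3. Lifting the coordinates.} Let $P$ be the product of $\{|u_1|<3\varepsilon\}$ with a small polydisk in the remaining variables. The maps $g_A$ trivialize $X_A$ over $P\cap\{u_2\ne0\}$. There they define a lift $v$ of $u$, by $v\circ g_A=(\varepsilon c,y,z)$. Where $|u_1|>2\varepsilon$, equation \eqref{eq:RH} reads
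\[
\tilde u=v+b_A(v_1/\varepsilon,v_2,\dots,v_n).
\]
As $b_A$ is nilpotent and holomorphic across $v_2=0$, we can solve for $v$. So $v$ extends across $u_2=0$ in this region.

On $P\cap G$, use the trivialization $\tilde u$ to expand $v$ as a Laurent series in $u_2$. Its negative coefficients vanish for $|u_1|>2\varepsilon$, and hence identically. Thus $v$ extends to $P\setminus V$, and trivializes $X_A$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
Terminal varieties are smooth in codimension two. So the union $Y^1$ of $Y^\circ$ with all points $o$ as in \S\ref{subsec:disks} has an analytic complement of codimension at least three. By Proposition~\ref{prop:codim2} and Hartogs' theorem, the direct image of $\cO_{X_A}|_{Y^\circ}$ defines a deformation of $Y^1$. Now apply Lemma~\ref{lem:depth}.
\end{proof}

\section{Invariance of higher plurigenera}\label{sec:inv}

\subsection{Central fibers with semiample canonical divisor}

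We need the theorem of Levine and Koll\'ar--Mori \cite{Lev83,KM92} in all degrees and over every Artin ring.

\begin{theorem}\label{thm:semiample}
Let $M$ be a compact K\"ahler variety with terminal singularities and $K_M$ semiample, and let $M_A$ be a flat deformation. For all $m\ge1$ and $q\ge0$, the $A$-module $H^q(M,\omega_{M_A}^{[m]})$ is free and surjects onto $H^q(M,\omega_M^{[m]})$.
\end{theorem}

\begin{proof}
Choose $r\ge\max(m,2)$ such that $\omega_M^{[r]}$ is invertible and globally generated. Let $s$ be a general section, with divisor $D$. The cyclic cover
\[
Z=\operatorname{Specan}_M\bigoplus_{j=0}^{r-1}\omega_M^{[-j]}
\]
defined by $s$ is K\"ahler. It is klt because $(M,(1-\frac1r)D)$ is \cite[5.20]{KM98}, so it has rational singularities. Let $U\subset Z$ be the preimage of $M_{\rm reg}\setminus D$. It carries an $n$-form $\sigma$ with $\sigma^r=s$. Choose a K\"ahler resolution $\widetilde Z$ of $Z$ such that $\Sigma=\widetilde Z\setminus U$ is an snc divisor. Let $\tau\colon\widetilde Z\to M$ be the induced map.

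\emph{Step 1. The section $s$ lifts to $M_A$.} Suppose that $s'$ lifts $s$ over $A'$, and let $o\in H^1(M,\omega_M^{[r]})$ be its obstruction in \eqref{eq:small}. The \'etale cover $U$ deforms along with $M$, and $s'$ has a unique $r$-th root $\sigma'$ lifting $\sigma$. Taking roots of local lifts of $s'$ shows that the obstruction to lifting $\sigma'$ is $o/(r\sigma^{r-1})$. By Lemma~\ref{lem:derham}, it maps to zero in $H^{n+1}(U,\C)$.

The map $\phi\mapsto\phi/\sigma^{r-1}$ identifies $\omega_M^{[r]}$ with an eigensheaf of $\tau_*\omega_{\widetilde Z}(\Sigma)$. To see this, write $s=x(dx\wedge dz)^r$ near a general point of $D$, and put $x=w^r$. For $\phi=h(dx\wedge dz)^r$ we get
\[
\phi/\sigma^{r-1}=rh(w^r,z)\,dw\wedge dz.
\]
Since $r\ge2$, this has at most a logarithmic pole exactly when $h$ is holomorphic. So the eigensheaf is contained in $\omega_M^{[r]}$. Conversely, for a local section $\phi$ of $\omega_M^{[r]}$, the form $\phi/\sigma^{r-1}$ is a section of $\omega_Z$, and hence is holomorphic on $\widetilde Z$.

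The Leray sequence and Deligne's degeneration theorem \cite{Del71} now give injections
\[
H^1(M,\omega_M^{[r]})\hookrightarrow H^1(\widetilde Z,\omega_{\widetilde Z}(\Sigma))\hookrightarrow H^{n+1}(U,\C).
\]
Thus $o=0$, and $s$ lifts by induction on the length of $A$.

\emph{Step 2. Higher cohomology.} A lift of $s$ defines a flat deformation $Z_A$ of $Z$, with structure algebra $\bigoplus_{j=0}^{r-1}\omega_{M_A}^{[-j]}$. Since $Z$ is compact K\"ahler with rational singularities, $H^k(Z,\C)\to H^k(Z,\cO_Z)$ is surjective for all $k$; compare \cite[Lemma~4.3]{LR26}. This map factors through $H^k(Z,\cO_{Z_A})$. As in \cite{DJ74}, all the modules $H^k(Z,\cO_{Z_A})$ are therefore free and commute with base change. So do their summands $H^k(M,\omega_{M_A}^{[1-m]})$.

The sheaf $\omega_{M_A}^{[1-m]}$ is $A$-flat with maximal Cohen--Macaulay fiber. Relative duality \cite{RRV71} identifies $R\Gamma(M,\omega_{M_A}^{[m]})[n]$ with the $A$-dual of $R\Gamma(M,\omega_{M_A}^{[1-m]})$. The theorem follows.
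\end{proof}

\subsection{Comparison along the MMP}

The next lemma is an infinitesimal counterpart of the comparison over a disk in \cite[\S3]{HL26a}.

\begin{lemma}\label{lem:step}
In the setting of Theorem~\ref{thm:C}, let $Y\xrightarrow{f}Z\xleftarrow{f^+}Y^+$ be one step of the MMP, with $f^+=\mathrm{id}$ in the divisorial case. Let $Y_A$ and $Y_A^+$ be the deformations induced by $X_A$. For $m\ge1$,
\[
f_*\omega_{Y_A}^{[m]}=f^+_*\omega_{Y_A^+}^{[m]},\qquad R^if^+_*\omega_{Y_A^+}^{[m]}=0\quad(i>0).
\]
\end{lemma}

\begin{proof}
For $A=\C$, the vanishing is the Kawamata--Viehweg theorem. In general it follows from \eqref{eq:small}. For a flip, the equality follows from Hartogs' theorem. So assume that $f$ contracts a prime divisor $E$. Restriction gives $f_*\omega_{Y_A}^{[m]}\subset\omega_{Y_A^+}^{[m]}$. Since $R^1f_*\cO_Y=0$, induction with \eqref{eq:small} gives $f_*\cO_{Y_A}=\cO_{Y_A^+}$.

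Let $s$ be a local section of $\omega_{Y_A^+}^{[m]}$. Choose local functions $g_i$ on $Y_A^+$ such that $\gamma=(dg_1\wedge\dots\wedge dg_n)^m$ has nonzero reduction. Choose a function $h$ whose reduction is nonzero and annihilates $\omega_{Y^+}^{[m]}/\cO_{Y^+}\gamma$. By \eqref{eq:small}, we have $h^\ell s\in\cO_{Y_A^+}\gamma$, where $\ell$ is the length of $A$. All these functions pull back to $Y_A$. Hence $s$ has a pole of finite order along $E$.

If $s$ is not regular along $E$, filter its polar part by ideals of $A$ and by the order of the pole. The leading term is a nonzero section of $(mK_Y+jE)|_{E\cap Y_{\rm reg}}$ over the preimage of an open subset of $Y^+$, for some $j\ge1$. The singular locus of $Y$ has codimension at least two in $E$. So a power of this section extends to a section of a line bundle on the normalization of $E$. But $E$ is covered by compact curves in the fibers of $f$, on which both $K_Y$ and $E$ are negative. The section must vanish, which is a contradiction.
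\end{proof}

\subsection{Proofs of the main theorems}

We first recall how to pass from Artin rings to a general base. Let $\mathcal F$ be a coherent sheaf, flat over $S$, on a space proper over $S$. Near $0$, its direct image is computed by a bounded complex $(P^\bullet,d)$ of finite free modules, compatibly with base change \cite[Chapter~III]{BS76}.

Suppose that a class on the fiber lifts modulo every power of the maximal ideal $\mathfrak m\subset\cO_{S,0}$. It then has representatives $z_k\in P^q$ with $dz_k\in\mathfrak m^kP^{q+1}$. For large $k$, the Artin--Rees lemma gives $dz_k\in d(\mathfrak mP^q)$. So the class extends near $0$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $X=X_0$. It suffices to lift the classes to an arbitrary deformation $X_A$. For $m=1$, this follows from Lemma~\ref{lem:derham} and the Hodge decomposition. For $m\ge2$, we may assume that $\kappa(X)\ge0$.

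Theorem~\ref{thm:mmp} gives an MMP
\[
X=Y_0\dashrightarrow\dots\dashrightarrow Y_N=M
\]
with $K_M$ semiample. Theorem~\ref{thm:C} gives deformations $Y_{i,A}$. By Lemma~\ref{lem:step}, the Leray sequences for the $i$-th step yield maps
\[
\theta_{i,A}\colon H^q(Y_{i+1},\omega^{[m]}_{Y_{i+1,A}})\cong H^q(Z_i,f_{i*}\omega^{[m]}_{Y_{i,A}})\longrightarrow H^q(Y_i,\omega^{[m]}_{Y_{i,A}}),
\]
natural in $A$. By Theorem~\ref{thm:semiample}, every class in the image of the composite
\[
\theta=\theta_{0,\C}\circ\dots\circ\theta_{N-1,\C}\colon H^q(M,\omega_M^{[m]})\to H^q(X,\omega_X^m)
\]
lifts to $X_A$.

To identify this image, take $W$ and $L_m\subset\omega_W^m$ as in Lemma~\ref{lem:nadel}, with $W$ projective over all the $Y_i$. Since $L_m$ has no higher direct images on any $Y_i$ or $Z_i$, we obtain maps $\iota_i\colon H^q(W,L_m)\to H^q(Y_i,\omega_{Y_i}^{[m]})$. Both $\iota_i$ and $\iota_{i+1}$ factor through the same map to $H^q(Z_i,f_{i*}\omega_{Y_i}^{[m]})$. Hence $\iota_i=\theta_{i,\C}\circ\iota_{i+1}$. By Lemma~\ref{lem:nadel}, $\iota_N$ is an isomorphism and $\iota_0$ is the map in the theorem. So $\iota_0$ and $\theta$ have the same image.

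The map $\iota_0$ is bijective for $q=0$. It is bijective for all $q$ if $K_X$ is nef, since then $M=X$. The last assertions follow from cohomology and base change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Any two points of $S$ are joined by a chain of holomorphic disks. So we may assume that $S$ is a disk $\Delta$, and it is enough to prove constancy near $0$. The case $m=1$ is Hodge theory. The plurigenera are constant by Theorem~\ref{thm:B}. If they all vanish, then so do all the $P_{m,q}$ with $m\ge2$.

Otherwise, let $X_0\dashrightarrow M_0$ be given by Theorem~\ref{thm:mmp}. After shrinking $\Delta$, this MMP extends to the family \cite[Theorem~7.7]{HX26}. We obtain a flat proper family $\mathcal M\to\Delta$ with central fiber $M_0$. Its total space and its fibers have canonical singularities, and $M_t$ is bimeromorphic to $X_t$; see \cite[Theorems~2.7, 2.17 and Corollary~2.18]{LR26}.

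The sheaves $\omega_{\mathcal M/\Delta}^{[m]}$ are Cohen--Macaulay, so they are flat and restrict to $\omega_{M_t}^{[m]}$. By Theorem~\ref{thm:semiample}, all their cohomology classes on $M_0$ extend. Hence $h^q(M_t,\omega_{M_t}^{[m]})$ is constant near $0$. Extending the sections of a free pluricanonical system also shows that $K_{M_t}$ is semiample near $0$. Lemma~\ref{lem:nadel} now gives
\[
P_{m,q}(X_t)=h^q(M_t,\omega_{M_t}^{[m]})=h^q(M_0,\omega_{M_0}^{[m]})=P_{m,q}(X_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iitaka}]
Let $f\colon M\to Z$ be the Iitaka fibration of a good minimal model of $X_t$, with $rK_M\sim f^*H$ and $H$ ample. By Lemma~\ref{lem:nadel} and Serre vanishing,
\[
P_{kr,q}(X_t)=h^0(Z,R^qf_*\cO_M\otimes H^k)\qquad(k\gg0).
\]
So $P_{kr,q}/P_{kr,0}$ tends to the rank of $R^qf_*\cO_M$. This rank is the required Hodge number, because the general fiber has rational singularities. Apply Theorem~\ref{thm:A}.
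\end{proof}

\begin{example}\label{ex}
Let $M_t\subset\PP^4$ be the septic
\[
x_2x_0^6+x_3x_1^6+x_4(x_0^4x_1^2+tx_0^3x_1^3)+R=0,
\]
where $R\in(x_2,x_3,x_4)^2$ is general. For small $t$ it is smooth, has $K_{M_t}=\cO(2)$, and contains the line $C=\{x_2=x_3=x_4=0\}$.

The normal bundle of $C$ is the kernel of the map $\cO(1)^3\to\cO(7)$ given by the three displayed sextics. They have no quadratic syzygy for $t\ne0$, and exactly one for $t=0$. So the normal bundle is $\cO(-2)^2$ for $t\ne0$, and $\cO(-1)\oplus\cO(-3)$ for $t=0$.

Let $X_t$ be the blow-up of $C$ in $M_t$, and let $I$ be the ideal of $C$. Serre duality gives
\[
h^2(X_t,\omega_{X_t}^4)=h^1(M_t,I^3(-6))=h^0(M_t,(\cO/I^3)(-6)).
\]
For $t\ne0$, all summands of the graded pieces of $(\cO/I^3)(-6)$ have negative degree. For $t=0$, the subsheaf $(I^2/I^3)(-6)$ has a trivial summand. Thus $h^2(X_t,\omega_{X_t}^4)$ jumps from $0$ to $1$ at $t=0$, while $P_{4,2}(X_t)=0$ for all small $t$.
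\end{example}

\begin{thebibliography}{LPWZ26}
\bibitem[BS76]{BS76} C.~B\u anic\u a and O.~St\u an\u a\c sil\u a, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.
\bibitem[CP20]{CP20} J.~Cao and M.~P\u aun, \emph{Infinitesimal extension of pluricanonical forms}, arXiv:2012.05063.
\bibitem[Del71]{Del71} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem[DJ74]{DJ74} P.~Du Bois and P.~Jarraud, \emph{Une propri\'et\'e de commutation au changement de base des images directes sup\'erieures du faisceau structural}, C. R. Acad. Sci. Paris 279 (1974).
\bibitem[Fuj22]{Fuj22} O.~Fujino, \emph{Minimal model program for projective morphisms between complex analytic spaces}, preprint, 2022.
\bibitem[Gro85]{Gro85} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).
\bibitem[HaL]{HaoLi} N.~Hao and L.~Li, \emph{Higher cohomology of the pluricanonical bundle is not deformation invariant}, preprint.
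\bibitem[HL26a]{HL26a} Z.~Hu and K.~Liu, \emph{Invariance of log plurigenera in families of compact K\"ahler manifolds}, arXiv:2611.34933.
\bibitem[HL26b]{HL26b} Z.~Hu and K.~Liu, \emph{Good minimal models and termination with scaling for compact K\"ahler pairs}, arXiv:2611.41013.
\bibitem[HW26]{HW26} C.~Hacon and P.~Wang, \emph{Termination of the K\"ahler MMP with scaling}, arXiv:2611.29683.
\bibitem[HX26]{HX26} C.~Hacon and L.~Xie, \emph{On the K\"ahler MMP and the transcendental base-point-free theorem}, arXiv:2607.24986.
\bibitem[Iva92]{Iva92} S.~Ivashkovich, \emph{The Hartogs-type extension theorem for meromorphic maps into compact K\"ahler manifolds}, Invent. Math. 109 (1992).
\bibitem[KM92]{KM92} J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992).
\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
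\bibitem[Kol21]{Kol21} J.~Koll\'ar, \emph{Deformations of varieties of general type}, arXiv:2101.10986.
\bibitem[Kon95]{Kon95} M.~Kontsevich, \emph{Enumeration of rational curves via torus actions}, in The moduli space of curves, Birkh\"auser, 1995.
\bibitem[Lai11]{Lai11} C.-J.~Lai, \emph{Varieties fibered by good minimal models}, Math. Ann. 350 (2011).
\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.
\bibitem[Lee04]{Lee04} Y.-P.~Lee, \emph{Quantum $K$-theory I: Foundations}, Duke Math. J. 121 (2004).
\bibitem[Lev83]{Lev83} M.~Levine, \emph{Pluri-canonical divisors on K\"ahler manifolds}, Invent. Math. 74 (1983).
\bibitem[LPWZ26]{LPWZ26} Y.~Li, M.~P\u aun, Z.~Wang and X.~Zhou, \emph{Psh variation of singular K\"ahler--Einstein metrics and invariance of plurigenera for smooth K\"ahler families}, arXiv:2610.07826.
\bibitem[LR26]{LR26} Y.~Li and S.~Rao, \emph{Invariance of plurigenera under the good Zariski decomposition assumption}, arXiv:2611.36175.
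\bibitem[LW26]{LW26} K.~Liu and X.~Wan, \emph{Invariance of logarithmic plurigenera and adjoint volumes in K\"ahler families}, arXiv:2610.26519.
\bibitem[ME26]{Mat26} \emph{Matsumura's extension problem for pluricanonical forms in K\"ahler families II: Fujiki one-parameter degeneration case}, arXiv:2612.37333.
\bibitem[OAI]{OAI} OpenAI, \emph{Log abundance for compact K\"ahler spaces under logarithmic Iitaka subadditivity}, preprint, October 2026.
\bibitem[Par16]{Par16} J.~Pardon, \emph{An algebraic approach to virtual fundamental cycles on moduli spaces of pseudo-holomorphic curves}, Geom. Topol. 20 (2016).
\bibitem[Pou69]{Pou69} G.~Pourcin, \emph{Th\'eor\`eme de Douady au-dessus de $S$}, Ann. Scuola Norm. Sup. Pisa 23 (1969).
\bibitem[RRV71]{RRV71} J.-P.~Ramis, G.~Ruget and J.-L.~Verdier, \emph{Dualit\'e relative en g\'eom\'etrie analytique complexe}, Invent. Math. 13 (1971).
\bibitem[Sch64]{Sch64} G.~Scheja, \emph{Fortsetzungss\"atze der komplex-analytischen Cohomologie und ihre algebraische Charakterisierung}, Math. Ann. 157 (1964).
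\bibitem[Siu98]{Siu98} Y.-T.~Siu, \emph{Invariance of plurigenera}, Invent. Math. 134 (1998).
\bibitem[Siu02]{Siu02} Y.-T.~Siu, \emph{Extension of twisted pluricanonical sections with plurisubharmonic weight and invariance of semipositively twisted plurigenera for manifolds not necessarily of general type}, in Complex geometry (G\"ottingen, 2000), Springer, 2002.
\end{thebibliography}

\end{document}
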